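\documentclass[leqno,11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\title{Special representations of $p$-adic reductive groups via foldings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{satz}{Theorem}[section]
\newtheorem{kor}[satz]{Corollary}
\newtheorem{lem}[satz]{Lemma}
\newtheorem{pro}[satz]{Proposition}

\newcommand{\Sp}{{\rm Sp}}
\newcommand{\MJ}{{\mathfrak M}_J}
\newcommand{\OF}{{\mathcal O}_F}

\begin{document}
\maketitle

\footnote[0]{MSC Classification 22E50, 20C08

Keywords: generalized Steinberg representation, Iwahori subgroup, folding}

\begin{abstract} Let $G$ be a split connected reductive group over a non-Archimedean local field of residue characteristic $p$. Grosse-Kl\"onne embedded the special representations of $G$, over any coefficient ring, into spaces of functions on an Iwahori subgroup. For classical $G$ he went on to show that in characteristic $p$ these representations, and the Hecke modules formed by their Iwahori invariants, are irreducible. We give short proofs of these theorems which work for all root systems at once. The embedding comes from a three-term identity in ${\rm SL}_2$, and the irreducibility from two extremal arguments on the Weyl group. Both parts use the same operators, the foldings of the Weyl group along its walls.
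\end{abstract}

\begin{center}{\bf Introduction}\end{center}

Fix a non-Archimedean locally compact field $F$ whose residue field $k_F$ has $q$ elements and characteristic $p$. Let $G$ be the group of $F$-points of a split connected reductive group, with Borel subgroup $P$, split maximal torus $T\subset P$, Weyl group $W$ and simple roots $\Delta$. A subset $J\subset\Delta$ determines a subgroup $W_J\subset W$ and a parabolic subgroup $P_J=PW_JP$. For a commutative ring $L$, the $J$-special representation and its analog for $W$ are
$$\Sp_J(G,L)=\frac{C^{\infty}(G/P_J,L)}{\sum_{\alpha\in\Delta-J}C^{\infty}(G/P_{J\cup\{\alpha\}},L)},\qquad \MJ(L)=\frac{L[W/W_J]}{\sum_{\alpha\in\Delta-J}L[W/W_{J\cup\{\alpha\}}]}.$$
Here $C^\infty$ stands for locally constant functions, and $L[W/W_J]$ is the module of all functions $W/W_J\to L$. Let $I$ be an Iwahori subgroup of $G$ and $I_1$ its pro-$p$-radical. The purpose of this paper is to give simple proofs of the main results of Grosse-Kl\"onne \cite{gk}. The first one is (Theorem \ref{embedding}):\\

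{\bf Theorem A:} {\it For every ring $L$, the representation $\Sp_J(G,L)$ embeds $I$-equivariantly into $C^{\infty}(I,\MJ(L))$, compatibly with extension of scalars.}\\

The map is the one used in \cite{gk}. A function $f$ on $G/P_J$ and an element $g\in G$ give a function $f_g:w\mapsto f(gw)$ on $W/W_J$, and $f$ is sent to $i\mapsto[f_i]$. The difficulty is injectivity. In \cite{gk} it is obtained from an exact sequence for each so-called $J$-quasi-parabolic set of roots, followed by an induction over all these sets which uses product decompositions of subgroups of $I$. We use instead the identity
\begin{gather}f_{gu}=f_g+\tau_\beta f_{gu'}.\label{intro3}\end{gather}
Here $u\ne1$ lies in the root subgroup of a root $\beta$, the element $u'$ is its partner in the opposite root subgroup, and $\tau_\beta$ is defined by folding $W$ along the wall of $\beta$. One of $u$, $u'$ always lies in $I$. Therefore the vanishing of $[f_g]$ spreads from $g\in I$ to all $g\in G$. After that, the Bruhat decomposition shows that $f$ vanishes in $\Sp_J(G,L)$. The Iwahori invariants can now be read off (Corollary \ref{invariants}):\\

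{\bf Corollary B:} {\it We have $\Sp_J(G,L)^{I_1}=\Sp_J(G,L)^I\cong\MJ(L)$, and this $L$-module is free of finite rank. If $L$ is noetherian, $\Sp_J(G,L)$ is admissible.}\\

In characteristic $p$ the same operators $\tau_\beta$ describe the action of the Iwahori Hecke algebra ${\mathcal H}(G,I;L)$ on $\MJ(L)$. In a non-zero submodule we take a vector whose support has least weight, in a suitable sense, and find that it is a multiple of the characteristic function of the coset of the longest element. An averaging argument shows that this function generates the module. We obtain (Theorem \ref{hecke}, Corollaries \ref{irreducible} and \ref{constituents}):\\

{\bf Theorem C:} {\it For a field $L$ of characteristic $p$, the ${\mathcal H}(G,I;L)$-module $\Sp_J(G,L)^I$ is irreducible.}\\

{\bf Theorem D:} {\it For a field $L$ of characteristic $p$, the $G$-representations $\Sp_J(G,L)$, $J\subset\Delta$, are irreducible and pairwise non-isomorphic. They are the composition factors of $C^{\infty}(G/P,L)$, and each has multiplicity one.}\\

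Theorem D was conjectured by Vign\'eras \cite{vig}, who settled the irreducibility for $J=\emptyset$. In \cite{gk}, Theorems C and D are proved for root systems without exceptional factors, by computations in each of the types $A$, $B$, $C$, $D$ and a reduction to adjoint groups. Herzig (\cite{her}, Theorem 7.2) removed this restriction from Theorem D for $F$ of characteristic zero. He combined the results of \cite{gk} with his mod $p$ Satake transform and a comparison of compact with parabolic induction. Ly \cite{ly} carried the arguments of \cite{gk} and \cite{her} over to all $F$ and to non-split groups, which we do not consider. For arbitrary root systems, Theorem C can be extracted from Abe's classification of simple modules over the pro-$p$-Iwahori Hecke algebra \cite{abe}, together with \cite{ahv}. Thus what is new here is the proof. It uses none of these results, and relies only on the standard facts about Bruhat and Iwahori decompositions listed in section \ref{iwasec}.

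Several ingredients have earlier sources. Lemma \ref{basis} is \cite{gk}, Proposition 1.3 (a); its alternating sums go back to Solomon \cite{sol} and Bj\"orner \cite{bjo}. Proposition \ref{socle} is a form of \cite{gk}, Proposition 3.4, with a new proof. It is related to Norton's work on $0$-Hecke algebras \cite{nor}, and the eigenvectors in its proof are familiar from \cite{cl}. The transitivity behind Proposition \ref{generate} is due to Hivert, Schilling and Thi\'ery (\cite{hst}, Theorem 4.2), who use alcove walks and credit Kashiwara; see \cite{lnsss} for the parabolic case. Identity (\ref{intro3}) is a version of the three-term relation between apartments known from modular symbols, cf.\ \cite{ar}. Proposition \ref{bruhat} follows the Bruhat filtration of \cite{vig}. The passage from Theorem C to irreducibility is the usual one, as in \cite{gk}, and the cyclicity it needs is found in \cite{ss}, \cite{vig} and \cite{ait}. All these steps are proved below.

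\tableofcontents

\section{Foldings of reflection groups}
\label{foldsec}

This section concerns $W$ alone. Lemmas \ref{formula} and \ref{basis} enter the proof of Theorem A. Propositions \ref{socle} and \ref{generate} are the two halves of Theorem C.

Let $\Phi=\Phi^+\cup\Phi^-$ be the root system, $s_\beta$ the reflection in $\beta\in\Phi$, $\ell$ the length function and $w_\Delta$ the longest element of $W$. For $\alpha\in\Delta$ we have $\ell(s_\alpha w)>\ell(w)$ if and only if $w^{-1}\alpha\in\Phi^+$. A coset of $W/W_J$ has a unique shortest element $w$, characterized by $w(J)\subset\Phi^+$, and a unique longest element $w$, characterized by $w(J)\subset\Phi^-$ (cf.\ \cite{hum}, chapter 1). Put
$$W^J=\{w\in W\,|\,w(J)\subset\Phi^+\},\qquad V^J=\{w\in W^J\,|\,w(\Delta-J)\subset\Phi^-\}.$$
The set $V^J$ is not empty, since it contains the longest element of $W_{\Delta-J}$. Choose $y$ in the real span of the coroots with $\langle\alpha,y\rangle=0$ for $\alpha\in J$ and $\langle\alpha,y\rangle=1$ for $\alpha\in\Delta-J$. Its stabilizer in $W$ is $W_J$.

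Let $A_J=L[W/W_J]$, viewed as the module of right $W_J$-invariant functions on $W$. Let $e_w\in A_J$ be the characteristic function of $wW_J$, and put
$$R_J=\sum_{\alpha\in\Delta-J}A_{J\cup\{\alpha\}},\qquad B_J=\bigoplus_{w\in V^J}Le_w.$$
Thus $\MJ(L)=A_J/R_J$.\\

{\bf Definition:} For $\beta\in\Phi$, the {\it folding} $\pi_\beta:W\to W$ is given by $\pi_\beta(w)=w$ if $w^{-1}\beta\in\Phi^+$ and $\pi_\beta(w)=s_\beta w$ if $w^{-1}\beta\in\Phi^-$. For a function $\phi:W\to L$ we set
$$\tau_\beta\phi=\phi\circ\pi_\beta-\phi.$$

\begin{lem}\label{formula} For $\beta\in\Phi$ and $w\in W$ we have
$$\tau_\beta e_w=\begin{cases}e_{s_\beta w}&\mbox{if }\langle\beta,wy\rangle>0,\\ 0&\mbox{if }\langle\beta,wy\rangle=0,\\ -e_w&\mbox{if }\langle\beta,wy\rangle<0.\end{cases}$$
In particular $\tau_\beta$ preserves $A_J$ and $R_J$, and so acts on $\MJ(L)$.
\end{lem}

{\sc Proof:} In the first case $x^{-1}\beta\in\Phi^+$ for all $x\in wW_J$, so $e_w\circ\pi_\beta=e_w+e_{s_\beta w}$. In the second case $s_\beta wW_J=wW_J$, so $e_w\circ\pi_\beta=e_w$. In the third case the image of $\pi_\beta$ misses $wW_J$, so $e_w\circ\pi_\beta=0$. For the stability of $R_J$, apply the result to the sets $J\cup\{\alpha\}$.\hfill$\Box$\\

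\begin{lem}\label{basis} (a) Let $w\in V^J$. If $\phi\in R_J$ vanishes at all elements shorter than $w$, then $\phi(w)=0$.\\
(b) $A_J=R_J\oplus B_J$. Hence $\MJ(L)$ is free of rank $|V^J|$.
\end{lem}

{\sc Proof:} (a) The sum $\sum_{v\in W_{\Delta-J}}(-1)^{\ell(v)}\phi(wv)$ is zero for $\phi\in A_{J\cup\{\alpha\}}$, $\alpha\in\Delta-J$, since the terms for $v$ and $vs_\alpha$ cancel. So it is zero for $\phi\in R_J$. As $w$ is the longest element of $wW_{\Delta-J}$, under our hypothesis the sum is $\phi(w)$.

(b) A shortest element of the support of a non-zero $\phi\in B_J$ lies in $V^J$, so (a) gives $R_J\cap B_J=0$. If $w\in W^J-V^J$, then $w\in W^{J\cup\{\alpha\}}$ for some $\alpha\in\Delta-J$. The characteristic function of $wW_{J\cup\{\alpha\}}$ lies in $R_J$, and it is $e_w$ plus a sum of certain $e_{x}$ with $x\in W^J$ and $\ell(x)>\ell(w)$. By descending induction on the length, all $e_w$ lie in $R_J+B_J$.\hfill$\Box$\\

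{\it In the next two propositions $L$ is a field. We keep the name $e_w$ for the class of $e_w$ in $\MJ(L)$.}

\begin{pro}\label{socle} Let $E\subset\MJ(L)$ be a non-zero subspace which is stable under $\tau_\alpha$ for all $\alpha\in\Delta$. Then $e_{w_\Delta}$ is a non-zero element of $E$.
\end{pro}

{\sc Proof:} We first check that $B_J$ is stable under $\tau_\alpha$. By Lemma \ref{formula} we must show that $s_\alpha w\in V^J$ if $w\in V^J$ and $\langle\alpha,wy\rangle>0$. Let $\gamma\in\Delta$. If $\gamma\in J$ then $\langle w\gamma,wy\rangle=0$. If $\gamma\notin J$ then $\langle w\gamma,wy\rangle>0$ and $w\gamma\in\Phi^-$. In both cases $w\gamma\ne\pm\alpha$, so $s_\alpha w\gamma$ has the same sign as $w\gamma$, as required. By Lemma \ref{basis} (b) we may therefore regard $E$ as a stable subspace of $B_J$.

Choose a non-zero $\phi\in E$ for which the weight
$$\|\phi\|=\sum_{w\in W,\ \phi(w)\ne0}2^{-\ell(w)}$$
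is minimal. Fix $\alpha\in\Delta$ and split $W$ into pairs $(w,s_\alpha w)$ with $\ell(w)<\ell(s_\alpha w)$. On each pair, $\tau_\alpha$ replaces the values $(a,b)$ of $\phi$ by $(0,a-b)$. The contribution of the pair to the weight is unchanged if $a=0$ and decreases if $a\ne0$. So either $a=0$ on all pairs, or $\tau_\alpha\phi=0$ by minimality. In other words, one of the following holds:
\begin{enumerate}
\item[(i)] $\ell(s_\alpha x)<\ell(x)$ for all $x$ in the support of $\phi$;
\item[(ii)] $\phi(s_\alpha x)=\phi(x)$ for all $x\in W$.
\end{enumerate}
Let $\Sigma$ be the set of $\alpha\in\Delta$ satisfying (ii). The support of $\phi$ is a union of cosets $W_\Sigma x$. The longest element of such a coset is shortened by every simple reflection: for $\alpha\in\Sigma$ because it is longest, and for $\alpha\notin\Sigma$ by (i). Hence it is $w_\Delta$. So $\phi$ is a multiple of the characteristic function of $W_\Sigma w_\Delta=w_\Delta W_{J'}$, where $J'=-w_\Delta(\Sigma)$. Now $\phi\in A_J$ gives $J\subset J'$, and then $\phi\notin R_J$ gives $J=J'$.\hfill$\Box$\\

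Let $\widetilde\Delta$ consist of $\Delta$ and the negatives of the highest roots of the irreducible components of $\Phi$. A highest root involves every simple root of its component, so there is a relation
\begin{gather}\sum_{\beta\in\widetilde\Delta}m_\beta\,\beta=0\qquad\mbox{with all }m_\beta>0.\label{null}\end{gather}

\begin{pro}\label{generate} Let $E\subset\MJ(L)$ be a subspace which is stable under $\tau_\beta$ for all $\beta\in\widetilde\Delta$ and contains some $e_w$. Then $E=\MJ(L)$.
\end{pro}

{\sc Proof:} Put $X=\{wy\,|\,e_w\in E\}$ and let $\beta\in\widetilde\Delta$. By Lemma \ref{formula}, $s_\beta$ maps $\{x\in X\,|\,\langle\beta,x\rangle>0\}$ into $\{x\in X\,|\,\langle\beta,x\rangle<0\}$. Therefore
$$\sum_{x\in X}\langle\beta,x\rangle\le0,$$
with equality only if $s_\beta X=X$. By (\ref{null}), equality holds for every $\beta\in\widetilde\Delta$. Thus the non-empty set $X$ is $W$-stable, and $E$ contains all $e_w$.\hfill$\Box$

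\section{Restriction to the Iwahori subgroup}
\label{iwasec}

Let $\OF$ be the ring of integers of $F$ and ${\mathfrak p}$ its maximal ideal. Write $N$ for the normalizer of $T$, and $U$, $U^-$ for the unipotent radicals of $P$ and of its opposite. Let $U_\beta$ be the root subgroup of $\beta\in\Phi$, and $U_J^-$ the unipotent radical of the parabolic subgroup opposite to $P_J$. Elements of $W$ also denote representatives in $N$. Since $w^{-1}U_\beta w=U_{w^{-1}\beta}$, we have
\begin{gather}uwP=wP\qquad\mbox{if }u\in U_\beta\mbox{ and }w^{-1}\beta\in\Phi^+.\label{fix}\end{gather}

Fix a Chevalley model of $G$ over $\OF$. For each $\beta$ it provides a homomorphism ${\rm SL}_2(F)\to G$, defined over $\OF$, which maps the upper and lower unipotent matrices onto $U_\beta$ and $U_{-\beta}$. All Iwahori subgroups are conjugate, so we may take for $I$ and $I_1$ the preimages of $P(k_F)$ and $U(k_F)$ in $G(\OF)$. The entries of the unipotent matrices identify $U_\beta$ with $F$, and then $I\cap U_\beta$ is $\OF$ for $\beta\in\Phi^+$ and ${\mathfrak p}$ for $\beta\in\Phi^-$.

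We use the following standard facts. For (B) see \cite{bor}, \S21, and for the others \cite{im}, \S2 and \cite{tit}, \S3.

\begin{enumerate}
\item[(B)] The space $G/P_J$ is profinite and is the disjoint union of the cells $UwP_J/P_J$, $w\in W^J$. For $w\in W^J$ the map $u\mapsto uwP_J$ is a bijection from $U\cap wU^-w^{-1}$ onto the cell of $w$. The boundary of this cell lies in cells of shorter elements. The map $U_J^-\to G/P_J$ is an open embedding.
\item[(I1)] $G/P_J$ is the disjoint union of the open sets $IwP_J/P_J$, $w\in W^J$. Moreover $I=I_1(I\cap T)=(I\cap U_J^-)(I\cap P_J)$.
\item[(I2)] For $\beta\in\widetilde\Delta$ there is a lift $n_\beta\in N$ of $s_\beta$, representing a simple affine reflection, such that $I\sqcup In_\beta I$ is a group and $In_\beta I$ is the disjoint union of $q$ cosets $un_\beta I$ with $u\in U_\beta$.
\item[(I3)] $G$ is generated by $I$, the $n_\beta$ for $\beta\in\widetilde\Delta$, and the elements of $N$ which normalize $I$.
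\end{enumerate}

Put $C_J=C^\infty(G/P_J,L)$ and $D_J=\sum_{\alpha\in\Delta-J}C_{J\cup\{\alpha\}}$, so that $\Sp_J(G,L)=C_J/D_J$. The group acts by $(gf)(x)=f(g^{-1}x)$.\\

{\bf Definition:} For $f\in C_J$ and $g\in G$, let $f_g\in A_J$ be the function $w\mapsto f(gw)$.\\

Clearly $f_g\in R_J$ for all $g$ if $f\in D_J$. We shall see that, conversely, $f\in D_J$ as soon as $f_i\in R_J$ for all $i\in I$.

\begin{lem}\label{three} Let $\beta\in\Phi$ and $u\in U_\beta-I$. There is a $u'\in I$ such that
$$f_{gu}=f_g+\tau_\beta f_{gu'}\qquad\mbox{for all }f\in C_J\mbox{ and }g\in G.$$
\end{lem}

{\sc Proof:} For $a\in F^\times$ we have
$$\begin{pmatrix}1&a\\0&1\end{pmatrix}=\begin{pmatrix}1&0\\a^{-1}&1\end{pmatrix}\begin{pmatrix}0&a\\-a^{-1}&0\end{pmatrix}\begin{pmatrix}1&0\\a^{-1}&1\end{pmatrix}.$$
This gives $u=u'nu'$ with $u'\in U_{-\beta}$ and a lift $n\in N$ of $s_\beta$. If $\beta\in\Phi^+$ then $a\notin\OF$, so $a^{-1}\in{\mathfrak p}$. If $\beta\in\Phi^-$ then $a\notin{\mathfrak p}$, so $a^{-1}\in\OF$. In both cases $u'\in I$.

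Now evaluate at $w\in W$, using (\ref{fix}). If $w^{-1}\beta\in\Phi^+$, both sides equal $f(gw)$. If $w^{-1}\beta\in\Phi^-$, then $u'wP=wP$ and hence $uwP=u's_\beta wP$. The left side is then $f(gu's_\beta w)$. The right side is $f(gw)+f(gu's_\beta w)-f(gu'w)$, which is the same.\hfill$\Box$\\

\begin{pro}\label{spread} Let $f\in C_J$. If $f_i\in R_J$ for all $i\in I$, then $f_g\in R_J$ for all $g\in G$.
\end{pro}

{\sc Proof:} Let $Z=\{g\in G\,|\,f_g\in R_J\}$ and $Y=\{g\in G\,|\,gI\subset Z\}$. By hypothesis $1\in Y$. Since $R_J$ is stable under left translation by $W$, we have $ZN=Z$. So $Y$ is stable under right multiplication by $I$ and by the elements of $N$ normalizing $I$.

Let $g\in Y$. Lemma \ref{three}, applied to the elements of $gI$, and the stability of $R_J$ under $\tau_\beta$ show that $gIU_\beta\subset Z$ for every $\beta\in\Phi$. For $\beta\in\widetilde\Delta$, (I2) gives
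$$In_\beta I=(In_\beta I)^{-1}\subset In_\beta^{-1}U_\beta=IU_{-\beta}n_\beta^{-1}.$$
Hence $gIn_\beta I\subset ZN=Z$. Thus $Y$ is also stable under right multiplication by the group $I\cup In_\beta I$. By (I3), $Y=G$.\hfill$\Box$\\

\begin{pro}\label{bruhat} Let $f\in C_J$. If $f_g\in R_J$ for all $g\in G$, then $f\in D_J$.
\end{pro}

{\sc Proof:} List $W^J$ as $w_1,\ldots,w_m$ in order of non-decreasing length. By (B), the union $X_k$ of the cells of $w_1,\ldots,w_k$ is compact; put $X_0=\emptyset$. Changing $f$ by an element of $D_J$ preserves the hypothesis. So it suffices to show that, if $f$ vanishes on $X_{k-1}$, such a change makes it vanish on $X_k$. Write $w=w_k$.

Suppose that $w\in V^J$. For $u\in U$, the function $f_u\in R_J$ vanishes at all elements of $W$ shorter than $w$. By Lemma \ref{basis} (a) we get $f(uw)=0$, so $f$ already vanishes on $X_k$.

Otherwise $w\in W^{J'}$ for some $J'=J\cup\{\alpha\}$ with $\alpha\notin J$. By (B), the projection $\rho:G/P_J\to G/P_{J'}$ is injective on the cell of $w$. The image of this cell is disjoint from $\rho(X_{k-1})$, because $w$ is the unique shortest element of $wW_{J'}$. Hence $f|_{X_k}=h\circ\rho|_{X_k}$ for a function $h$ on $\rho(X_k)$. The level sets of $h$ are compact and finite in number, so $h$ extends to a locally constant function on the profinite space $G/P_{J'}$. Now replace $f$ by $f-h\circ\rho$.\hfill$\Box$\\

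\begin{satz}\label{embedding} Sending $f$ to the function $i\mapsto f_i\bmod R_J$ defines an $I$-equivariant embedding
$$\lambda_L:\Sp_J(G,L)\hookrightarrow C^\infty(I,\MJ(L)).$$
For each ring morphism $L\to L'$ we have $\lambda_{L'}=\lambda_L\otimes_LL'$. The $L$-module $\Sp_J(G,L)$ is free.
\end{satz}

{\sc Proof:} The function $i\mapsto f_i$ is locally constant, and $(jf)_i=f_{j^{-1}i}$ for $j\in I$. So the formula defines an $I$-equivariant map on $C_J$. By Propositions \ref{spread} and \ref{bruhat} its kernel is $D_J$.

Locally constant functions on a profinite space, as well as cokernels, commute with extension of scalars, and the formula for $\lambda_L$ does not depend on $L$. This gives the second claim. Finally, $C^\infty(I,{\mathbb Z})$ is free, being the union of a sequence of finitely generated free groups, each a direct summand of the next. Hence $C^\infty(I,\MJ({\mathbb Z}))$ and its subgroup $\Sp_J(G,{\mathbb Z})$ are free, and so is $\Sp_J(G,L)=\Sp_J(G,{\mathbb Z})\otimes L$.\hfill$\Box$\\

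\begin{kor}\label{invariants} (a) We have $\Sp_J(G,L)^{I_1}=\Sp_J(G,L)^I$. The map $f\mapsto f_1$ identifies this module with $\MJ(L)$, which is free of rank $|V^J|$. The class $e_w$ corresponds to the characteristic function of $IwP_J$.\\
(b) For each open subgroup $H\subset I$, the module $\Sp_J(G,L)^H$ embeds into a free $L$-module of finite rank. In particular, $\Sp_J(G,L)$ is admissible if $L$ is noetherian.
\end{kor}

{\sc Proof:} (a) The functions in the image of $\lambda_L$ are right invariant under $I\cap T$. As $I=I_1(I\cap T)$, those which are left $I_1$-invariant are constant. So $f\mapsto f_1$ embeds $\Sp_J(G,L)^{I_1}$ into $\MJ(L)$. By (I1), the $I$-invariant characteristic function of $IwP_J$ is sent to $e_w$, and the $e_w$ span $\MJ(L)$.

(b) The $H$-invariants embed into the functions $H\backslash I\to\MJ(L)$.\hfill$\Box$\\

{\bf Remark:} Admissibility is asserted in \cite{gk} for all $L$. If it is to mean that the invariants under every compact open subgroup are finitely generated, some hypothesis on $L$ is needed. Let $G={\rm GL}_2(F)$, and let $H\subset{\rm GL}_2(\OF)$ be the preimage of a non-split torus of ${\rm GL}_2(k_F)$. As $H$ is transitive on $G/P$, the module $\Sp_\emptyset(G,L)^H$ consists of the homomorphisms $H\to L$ which are trivial on $H\cap P$. The quotient of $H$ by the normal closure of $H\cap P$ is cyclic of order $q+1$. So we get the ideal $\{a\in L\,|\,(q+1)a=0\}$, which need not be finitely generated.

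\section{Irreducibility in characteristic $p$}

{\it From now on $L$ is a field of characteristic $p$.}\\

The algebra ${\mathcal H}(G,I;L)={\rm End}_{L[G]}L[G/I]$ acts on $V^I={\rm Hom}_{L[G]}(L[G/I],V)$, naturally in the $G$-representation $V$. For $\beta\in\widetilde\Delta$, one of its elements acts as the operator
$$T_\beta:v\mapsto\sum_{g\in In_\beta I/I}gv.$$

\begin{lem}\label{action} For $\beta\in\widetilde\Delta$ and $f\in C_J^I$ we have $(T_\beta f)_1=\tau_\beta f_1$. Hence $T_\beta$ acts on $\Sp_J(G,L)^I=\MJ(L)$ as $\tau_\beta$.
\end{lem}

{\sc Proof:} Suppose that $w^{-1}\beta\in\Phi^+$. With $u$ running through the $q$ elements of $U_\beta$ given by (I2), formula (\ref{fix}) yields
$$(T_\beta f)(w)=\sum_uf(n_\beta^{-1}u^{-1}w)=q\,f(s_\beta w)=0.$$
The function $f+T_\beta f$ is invariant under the group $I\cup In_\beta I$. So it has the same value at $s_\beta w$ as at $w$, namely $f(w)$. This says that $(f+T_\beta f)_1=f_1\circ\pi_\beta$. The second claim follows from Corollary \ref{invariants} (a).\hfill$\Box$\\

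\begin{satz}\label{hecke} The ${\mathcal H}(G,I;L)$-module $\Sp_J(G,L)^I$ is irreducible.
\end{satz}

{\sc Proof:} It is non-zero because $V^J\ne\emptyset$. By Lemma \ref{action}, a non-zero submodule is a subspace of $\MJ(L)$ stable under all $\tau_\beta$, $\beta\in\widetilde\Delta$. It contains $e_{w_\Delta}$ by Proposition \ref{socle}, so it is all of $\MJ(L)$ by Proposition \ref{generate}.\hfill$\Box$\\

\begin{kor}\label{irreducible} The $G$-representation $\Sp_J(G,L)$ is irreducible.
\end{kor}

{\sc Proof:} Let $E$ be a non-zero subrepresentation. Since $E$ is smooth, $I_1$ is a pro-$p$-group and $L$ has characteristic $p$, we have $E^{I_1}\ne0$. Corollary \ref{invariants} gives $E^{I_1}=E^I$, so $E^I=\Sp_J(G,L)^I$ by Theorem \ref{hecke}. Thus $E$ contains the class of the characteristic function $\chi$ of $IP_J$.

It remains to see that $\chi$ generates $C_J$. View $U_J^-$ as an open subset of $G/P_J$. By (I1), $\chi$ is the characteristic function of the compact open subgroup $H=I\cap U_J^-$. For $u\in U_J^-$ and $t\in T$, the translate $ut\chi$ is the characteristic function of the coset $u\cdot tHt^{-1}$. The groups $tHt^{-1}$ form a neighbourhood basis of $1$ in $U_J^-$. Hence these translates span all locally constant functions with compact support in $U_J^-$. The $G$-translates of $U_J^-$ cover the profinite space $G/P_J$, so the translates of $\chi$ span $C_J$.\hfill$\Box$\\

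\begin{kor}\label{constituents} (a) The $\Sp_J(G,L)$ for $J\subset\Delta$ are pairwise non-isomorphic.\\
(b) They are the composition factors of $C^\infty(G/P,L)$, each with multiplicity one.
\end{kor}

{\sc Proof:} (a) For $\alpha\in\Delta$ we have $\langle\alpha,w_\Delta y\rangle\le0$, with equality exactly if $\alpha\in-w_\Delta(J)$. By Lemmas \ref{formula} and \ref{action}, the line $Le_{w_\Delta}$ in $\Sp_J(G,L)^I$ is stable under the $T_\alpha$, $\alpha\in\Delta$, and it is killed by $T_\alpha$ exactly if $\alpha\in-w_\Delta(J)$. By Proposition \ref{socle} it is the only stable line. So the representation determines $J$.

(b) List the subsets of $\Delta$ as $J_1,\ldots,J_r$ in order of non-increasing size, and filter $C^\infty(G/P,L)$ by the sums $C_{J_1}+\cdots+C_{J_k}$. The $k$-th graded piece is a quotient of $\Sp_{J_k}(G,L)$, so $C^\infty(G/P,L)$ has length at most $r$. On the other hand, the $r$ representations $\Sp_J(G,L)$ are irreducible, pairwise non-isomorphic subquotients of it.\hfill$\Box$

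\end{document}
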